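\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Sums of class numbers and a theta quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E41, 11F27, 11F30}
\keywords{class numbers, theta functions, modular forms, divisor sums}

\begin{document}

\begin{abstract}
Bringmann and Kane showed that the sums $\sum_{t\equiv a\pmod p}H(4n-t^2)$, corrected by divisor sums, are the coefficients of modular forms of weight $2$. We give a short proof from Gauss's reduction theory and the classical properties of Jacobi's theta function. It needs no mock modular forms, holomorphic projection, or trace formula, and it yields the modular forms in closed form. We also recover, without computer calculation, the formulas conjectured by Brown et al.\ for $p=5$ and $7$.
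\end{abstract}

\maketitle

\section{Introduction and statements of results}

For $n\in\N$, the \emph{Hurwitz class number} $H(n)$ counts the $\SL_2(\Z)$-classes of positive definite integral binary quadratic forms of discriminant $-n$, where multiples of $x^2+y^2$ count $\frac12$ and multiples of $x^2+xy+y^2$ count $\frac13$. Put $H(0):=-\frac1{12}$ and $H(n):=0$ for $n<0$. The relation of Kronecker and Hurwitz evaluates $\sum_{t\in\Z}H(4n-t^2)$. We are concerned with its parts
$$
H_{m,N}(n):=\sum_{t\equiv m\pmod N}H\left(4n-t^2\right).
$$
Relations of higher level go back to Gierster \cite{Gierster} and Hurwitz \cite{Hurwitz}. More recently, Brown et al.\ \cite{Brown} conjectured linear formulas for $H_{a,5}(\ell)$ and $H_{a,7}(\ell)$ at primes $\ell$, and Bringmann and Kane \cite[Theorem 1.3]{BK} proved them. With $\chi_p$ the Legendre symbol, these formulas can be written uniformly.

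\begin{theorem}\label{thm:conj}
Let $a\in\Z$ and let $\ell\neq p$ be prime. Suppose that $p\in\{3,5\}$, or that $p=7$ and either $\ell\equiv3,5,6\pmod 7$ or $(a,\ell)\equiv(\pm1,1)\pmod 7$. Then
$$
H_{a,p}(\ell)=\frac{2\left(p+\chi_p(a^2-4\ell)\right)}{p^2-1}\,(\ell+1)-\#\left\{\epsilon\in\{\pm1\}:\ \ell+1\equiv\epsilon a\pmod p\right\}.
$$
\end{theorem}

Behind this lies the main theorem of \cite{BK}. Write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$, with $\tau$ in the upper half-plane, and set
\begin{gather*}
\cH:=\sum_{n\geq0}H(n)q^n,\qquad \vartheta_{m,p}:=\sum_{t\equiv m\pmod p}q^{t^2},\\
\cG_{p,r}:=\sum_{\substack{1\leq d<d'\\ d\equiv\pm r\pmod p}}d\,q^{dd'}+\frac12\sum_{\substack{d\geq1\\ d\equiv\pm r\pmod p}}d\,q^{d^2}.
\end{gather*}
For $f=\sum c(n)q^n$, let
$$
f|U(4):=\sum_nc(4n)q^n,\qquad f\otimes\chi_p^2:=\sum_{p\nmid n}c(n)q^n,\qquad f|S_{p,r}:=\sum_{n\equiv r\pmod p}c(n)q^n.
$$

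\begin{theorem}[Bringmann--Kane]\label{thm:main}
Let $p$ be an odd prime and $a\in\Z$. Then
\begin{equation}\label{eqn:main}
\left(\cH\vartheta_{2a,p}\right)\big|U(4)\otimes\chi_p^2+\sum_{\substack{b\pmod p\\ b\not\equiv\pm a\pmod p}}\cG_{p,a+b}\big|S_{p,a^2-b^2}
\end{equation}
is a holomorphic modular form of weight $2$ on $\Gamma:=\Gamma_0(p^2)\cap\Gamma_1(p)$, and on $\Gamma_0(p^2)$ if $p\mid a$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.4]{BK} with two misprints corrected, neither of which matters when $p\mid a$. The printed statement has $\vartheta_{a,p}$ for $\vartheta_{2a,p}$, and the second sum in its $\cG_{p,r}$ runs over $d\equiv-r$ with weight $1$. However, its proof works with $\vartheta_{2a,p}$ \cite[Lemma 3.1]{BK}, and the formula for $\vartheta_{1,5}$ in \cite[Corollary 4.3]{BK} is the case $a=3$ of \eqref{eqn:main}, with both corrections. Read literally, the printed statement is false. For $p=3$ and $a=1$, its function differs from \eqref{eqn:main} by $-\frac12\sum_{d\geq1}\chi_3(d)dq^{d^2}$, a non-zero form of weight $\frac32$.
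\end{remark}

The proof in \cite{BK} matches the non-holomorphic completion of $\cH$, due to Zagier \cite{HZ}, against Zwegers's completions of Appell--Lerch sums. Mertens \cite{Mertens} simplified it by applying holomorphic projection in weight $2$ to the completed product, and Kane and Pujahari \cite{KP} extended his argument to all moduli. Williams \cite{Williams} obtained the identities for $p\leq 7$ by projecting a non-holomorphic Jacobi Eisenstein series. Each of these proofs takes the mock modularity of $\cH$ as its starting point.

We start instead from the definition of $H(n)$, and no completion occurs. Let $\zeta:=e(z)$ and $D:=\frac1{2\pi i}\frac{\partial}{\partial z}$, and define
\begin{gather}
\Theta(z)=\Theta(z;\tau):=\left(\zeta^{\frac12}-\zeta^{-\frac12}\right)\prod_{n\geq1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2},\label{eqn:Theta}\\
\cF(z)=\cF(z;\tau):=-\frac1{6\Theta(z)}\,D\left(\frac{\Theta(2z)}{\Theta(z)}\right).\label{eqn:F}
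\end{gather}

\begin{theorem}\label{thm:identity}
For $|q|<|\zeta|<|q|^{-1}$, we have
\begin{equation}\label{eqn:identity}
\cF(z)=\sum_{n\geq0}\sum_{t\in\Z}H\left(4n-t^2\right)\zeta^tq^n+\frac12\sum_{d,d'\geq1}\min(d,d')\left(\zeta^{d+d'}+\zeta^{-d-d'}\right)q^{dd'}.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} follows by averaging \eqref{eqn:identity} over the $p$th roots of unity. The same step treats every modulus, without discarding any coefficients (Corollary \ref{cor:N}).

The closest earlier result to Theorem \ref{thm:identity} is due to Dabholkar, Murthy, and Zagier \cite[Sections 8 and 9]{DMZ}. Building on \cite{Zwegers}, they identify the first sum in \eqref{eqn:identity} as the ``finite part'' of a meromorphic Jacobi form, and \eqref{eqn:identity} is a reformulation of that fact. What we offer is a short direct proof of it, and the observation that it contains Theorem \ref{thm:main}. The idea of producing class numbers by multiplying the Fourier series of two theta quotients goes back to Hermite \cite{Hermite}.

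Section \ref{sec:facts} proves three classical lemmas. Section \ref{sec:F} establishes Theorem \ref{thm:identity} and specializes it to rational $z$. Theorems \ref{thm:main} and \ref{thm:conj} are deduced in Section \ref{sec:proofs}.

\section{Class numbers, theta functions, and known facts}\label{sec:facts}

We use the following description of $H(n)$, essentially due to Mordell \cite{Mordell}.

\begin{lemma}\label{lem:Mordell}
For $n\in\N$, the equation $x_1x_2+x_2x_3+x_3x_1=n$ has $3H(n)$ solutions in non-negative integers of equal parity, if solutions with a zero entry are given weight $\frac12$.
\end{lemma}

\begin{proof}
By reduction theory, each class contains a form $ax^2\pm bxy+cy^2$ for a unique triple $0\leq b\leq a\leq c$ with $4ac-b^2=n$, and the two signs give different classes exactly when $0<b<a<c$. The map $(a,b,c)\mapsto(b,2a-b,2c-b)$ is a bijection from these triples onto the solutions with $x_1\leq x_2\leq x_3$. It remains to compare weights:
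$$
\begin{array}{c|c|c}
&\text{contribution to }H(n)&\text{weighted number of permutations}\\ \hline
0<b<a<c&2&6\\
0<b=a<c\ \text{ or }\ 0<b<a=c&1&3\\
0<b=a=c&1/3&1\\
0=b<a<c&1&6/2\\
0=b<a=c&1/2&3/2
\end{array}
$$
In each row the ratio is $3$.
\end{proof}

By the triple product formula, $\Theta(z)=2\pi i\,\vartheta(z)/\vartheta'(0)$, where $\vartheta$ is Jacobi's odd theta function. We recall its standard properties (see \cite[Chapter I]{Mumford}). It is odd and entire, and its zeros are simple and form the lattice $\Z\tau+\Z$. For $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2(\Z)$ and $j:=\gamma\tau+\delta$, a notation kept throughout, we have
\begin{gather}
\Theta(z+1)=-\Theta(z),\qquad\Theta(z+\tau)=-q^{-\frac12}\zeta^{-1}\Theta(z),\label{eqn:elliptic}\\
\Theta(z;M\tau)=j^{-1}e\left(\tfrac12\gamma jz^2\right)\Theta(jz;\tau).\label{eqn:modular}
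\end{gather}
We write $f|M(\tau):=j^{-2}f(M\tau)$. The Eisenstein series $E_2:=1-24\sum_{n\geq1}\sigma(n)q^n$ satisfies $E_2|M=E_2+\frac{6\gamma}{\pi ij}$, so $E_2(\tau)-NE_2(N\tau)$ is modular of weight $2$ on $\Gamma_0(N)$. With $w:=2\pi iz$, the product \eqref{eqn:Theta} gives $\Theta(z)=w+\frac1{24}E_2w^3+O(w^5)$. Hence $\cF$ is holomorphic at $z=0$, and
\begin{equation}\label{eqn:F0}
\cF(0)=-\tfrac1{12}E_2.
\end{equation}

Define an operator $T$ on functions of $z$ by
$$
Tf(z):=q\zeta^2f(z+\tau),\qquad\text{so that}\qquad T^\mu f(z)=q^{\mu^2}\zeta^{2\mu}f(z+\mu\tau)\quad(\mu\in\Z).
$$
The next lemma is the usual theta decomposition.

\begin{lemma}\label{lem:decomp}
Let $f$ be a meromorphic function of period $1$ with $Tf=f$, and suppose that $f$ is holomorphic at $0$ and outside $\Z\tau+\Z$. Then $f$ is entire and $f=\sum_{t\in\Z}c_t\zeta^t$, where $q^{-t^2/4}c_t$ depends only on the parity of $t$. In particular, $f$ is even.
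\end{lemma}

\begin{proof}
The two invariance properties carry holomorphy from $0$ to every lattice point. Comparing Fourier coefficients in $Tf=f$ gives $c_{t+2}=q^{t+1}c_t$, which is the claim.
\end{proof}

Finally, we need a special case of a formula of Kronecker. Set
$$
A(z):=-\frac{\Theta(2z)}{\Theta(z)^2},\qquad f_s(z):=q^{s^2}\zeta^{2s}\,\frac{1+q^s\zeta}{1-q^s\zeta}\quad(s\in\Z).
$$
Then $TA=A$ by \eqref{eqn:elliptic}, while $Tf_s=f_{s+1}$ and $f_{-s}(z)=-f_s(-z)$. The geometric series gives
\begin{equation}\label{eqn:fs}
f_s(z)=\sum_{\substack{d,d'\geq0\\ \min(d,d')=s}}\zeta^{d+d'}q^{dd'}\qquad\left(s\geq0,\ |q^s\zeta|<1\right).
\end{equation}

\begin{lemma}\label{lem:Kronecker}
We have $A=\sum_{s\in\Z}f_s$.
\end{lemma}

\begin{proof}
The series converges locally uniformly because of the factor $q^{s^2}$. Both sides are odd, of period $1$, fixed by $T$, and holomorphic outside the lattice. Both have principal part $-\frac1{\pi iz}$ at $0$. By Lemma \ref{lem:decomp} their difference is also even, so it vanishes.
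\end{proof}

\section{The theta quotient and its values at rational points}\label{sec:F}

\subsection{} We first compute the Fourier expansion of $\cF$. By Lemma \ref{lem:decomp}, two coefficients will suffice.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Put $B:=-D\Theta/\Theta$ and $\Lambda:=\frac12\sum_{s\in\Z}sf_s$. By \eqref{eqn:fs}, $\Lambda$ is the second term on the right of \eqref{eqn:identity}. By \eqref{eqn:F},
$$
6\cF=\frac{D(A\Theta)}{\Theta}=DA-AB.
$$
Differentiating $TA=A$ gives $T(DA)=DA-2A$, and \eqref{eqn:elliptic} gives $B(z+\tau)=B(z)+1$. Therefore
\begin{equation}\label{eqn:TF}
T\cF=\cF-\tfrac12A.
\end{equation}
Lemma \ref{lem:Kronecker} shows that also $T\Lambda=\frac12\sum_s(s-1)f_s=\Lambda-\frac12A$. Moreover, $\Lambda$ is holomorphic at $0$, since $f_0$ does not occur in it. So Lemma \ref{lem:decomp} applies to $\cF-\Lambda=\sum_tc_t\zeta^t$, and it is enough to prove that
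\begin{equation}\label{eqn:two}
c_0=\sum_{n\geq0}H(4n)q^n,\qquad c_{-1}=\sum_{n\geq1}H(4n-1)q^n.
\end{equation}

In the annulus $|q|<|\zeta|<1$, Lemma \ref{lem:Kronecker}, \eqref{eqn:fs}, and \eqref{eqn:Theta} give the absolutely convergent expansions
$$
A=\sum_{r,s\geq0}\zeta^{r+s}q^{rs}-\sum_{r,s\geq1}\zeta^{-r-s}q^{rs},\qquad
B=\frac12+\sum_{u\geq1,\,v\geq0}\zeta^uq^{uv}-\sum_{u,v\geq1}\zeta^{-u}q^{uv}.
$$
The powers $\zeta^0$ and $\zeta^{-1}$ occur neither in $DA$ nor in $\Lambda$. Hence $6c_0$ and $6c_{-1}$ are the corresponding coefficients of $-AB$, namely
\begin{align*}
6c_0&=-\frac12+\sum_{\substack{r,s\geq0,\ v\geq1\\ (r,s)\neq(0,0)}}q^{rs+v(r+s)}+\sum_{r,s\geq1,\ v\geq0}q^{rs+v(r+s)},\\
6c_{-1}&=\sum_{r,s\geq0,\ v\geq1}q^{rs+v(r+s+1)}+\sum_{r,s\geq1,\ v\geq0}q^{rs+v(r+s-1)}.
\end{align*}
Consider the terms $q^n$ with $n\geq1$. In the first line, $(2r,2s,2v)$ runs through the non-negative even solutions of $x_1x_2+x_2x_3+x_3x_1=4n$. Over the two sums, positive solutions occur twice and those with a zero entry occur once. In the second line, take $(2r+1,2s+1,2v-1)$ in the first sum and $(2r-1,2s-1,2v+1)$ in the second. Each runs once through the positive odd solutions of $x_1x_2+x_2x_3+x_3x_1=4n-1$. Since $-\frac12=6H(0)$, Lemma \ref{lem:Mordell} gives \eqref{eqn:two}.
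\end{proof}

\subsection{} We now study $F_x(\tau):=\cF(x;\tau)$ for $x\in\Q$. This holomorphic function of $\tau$ depends only on $x$ modulo $1$.

\begin{lemma}\label{lem:Fx}
If $x\in\Q\setminus\Z$, $M\in\SL_2(\Z)$, and $\gamma x\in\Z$, then $F_x|M=e(-\gamma\delta x^2)F_{\delta x}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:modular}, $W(z):=\Theta(2z)/\Theta(z)$ satisfies $W(z;M\tau)=e(\frac32\gamma jz^2)W(jz;\tau)$. Apply $D$, divide by $-6\Theta(z;M\tau)$, and set $z=x$. For every $M\in\SL_2(\Z)$, this yields
\begin{equation}\label{eqn:FxM}
F_x|M=e\left(\gamma\delta x^2\right)q^{\gamma^2x^2}\left(\cF+\tfrac{\gamma x}2A\right)(\gamma x\tau+\delta x).
\end{equation}
By \eqref{eqn:TF}, we have $T^\mu(\cF+\frac\mu2A)=\cF$ for $\mu\in\Z$. Now take $\mu=\gamma x$ and evaluate at $z=\delta x$.
\end{proof}

For $N\in\N$ and $m\in\Z$, define
$$
\lambda_{m,N}(n):=\frac12\sum_{\epsilon=\pm1}\ \sum_{\substack{d,d'\geq1,\ dd'=n\\ d+d'\equiv\epsilon m\pmod N}}\min(d,d'),\qquad
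\cK_{m,N}:=\sum_{n\geq0}\left(H_{m,N}(n)+\lambda_{m,N}(n)\right)q^n.
$$
Theorem \ref{thm:identity} and the orthogonality of roots of unity give the closed formula
\begin{equation}\label{eqn:average}
\cK_{m,N}=\frac1N\sum_{k\pmod N}e\left(-\frac{km}N\right)F_{k/N}.
\end{equation}

\begin{corollary}\label{cor:N}
The function $\cK_{m,N}(\tau)+\frac1{12}E_2(N\tau)$ is a holomorphic modular form of weight $2$ on $\Gamma_0(N^2)\cap\Gamma_1(N)$, and on $\Gamma_0(N^2)$ if $N\mid m$.
\end{corollary}

\begin{proof}
By \eqref{eqn:F0}, the term $k=0$ of \eqref{eqn:average} combines with $\frac1{12}E_2(N\tau)$ to a multiple of $E_2(\tau)-NE_2(N\tau)$. For $N\nmid k$ and $M\in\Gamma_0(N^2)$, Lemma \ref{lem:Fx} reads $F_{k/N}|M=F_{\delta k/N}$. So $M$ fixes each remaining term if $\delta\equiv1\pmod N$, and permutes these terms if $N\mid m$. The Fourier coefficients grow at most polynomially, which implies holomorphy at all cusps \cite[Proposition 1.2.4]{DS}.
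\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:conj}}\label{sec:proofs}

For the main theorem, it only remains to remove the exponents divisible by $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\epsilon=\pm1$ and $b\not\equiv\pm a\pmod p$. If $d\equiv\epsilon(a+b)$, then $dd'\equiv a^2-b^2$ is equivalent to $d'\equiv\epsilon(a-b)$. As $b$ varies, $(\epsilon(a+b),\epsilon(a-b))$ runs once through the pairs of non-zero residues with sum $2\epsilon a$. Since $a+b\not\equiv-(a+b)$, the sum over $b$ in \eqref{eqn:main} is therefore $\sum_{p\nmid n}\lambda_{2a,p}(n)q^n$. Also $(\cH\vartheta_{2a,p})|U(4)=\sum_nH_{2a,p}(n)q^n$. Thus \eqref{eqn:main} equals $f\otimes\chi_p^2$, where $f(\tau):=\cK_{2a,p}(\tau)+\frac1{12}E_2(p\tau)$.

By Corollary \ref{cor:N}, $f$ is a modular form on the required group $G$, which is $\Gamma$ or $\Gamma_0(p^2)$. With $P_h:=\left(\begin{smallmatrix}1&h/p\\0&1\end{smallmatrix}\right)$, we have
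$$
f\otimes\chi_p^2=f-\frac1p\sum_{h\pmod p}f|P_h.
$$
For $M\in G$, the matrix
\begin{equation}\label{eqn:conjugate}
P_hMP_{h\delta^2}^{-1}=\begin{pmatrix}\alpha+\frac{h\gamma}p&\ \beta+\frac{h\delta(1-\alpha\delta)}p-\frac{h^2\delta^2\gamma}{p^2}\\[3pt] \gamma&\delta-\frac{h\delta^2\gamma}p\end{pmatrix}
\end{equation}
again lies in $G$. Hence $M$ permutes the functions $f|P_h$, and $f\otimes\chi_p^2$ is a modular form on $G$.
\end{proof}

The rest of the paper concerns only the explicit formulas. We first determine the Eisenstein part by comparing growth at the cusps; compare \cite{BKP}, where this is done with the completed forms.

\begin{lemma}\label{lem:cusp}
Let $p$ be an odd prime, $m\in\Z$, and
$$
C_m:=\sum_{p\nmid n}\left(H_{m,p}(n)+\lambda_{m,p}(n)-\frac{2\left(p+\chi_p(m^2-4n)\right)}{p^2-1}\,\sigma(n)\right)q^n.
$$
Then $C_m|S_{p,r}$ is a cusp form of weight $2$ on $\Gamma$ for every $r\not\equiv0\pmod p$.
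\end{lemma}

\begin{proof}
By \eqref{eqn:conjugate}, $S_{p,r}=\frac1p\sum_he(-\frac{rh}p)P_h$ preserves modular forms on $\Gamma$, and it annihilates $E_2(p\tau)$. Therefore
\begin{equation}\label{eqn:Cm}
C_m|S_{p,r}=\cK_{m,p}|S_{p,r}-\frac{p+\chi_p(m^2-4r)}{p^2-1}\,F_0|S_{p,r}
\end{equation}
is a modular form on $\Gamma$. For $\rho=\frac\alpha\gamma=M\infty\in\Q$, put
$$
v(f;\rho):=12\lim_{y\to0^+}y^2f(\rho+iy)=-\frac{12}{\gamma^2}\lim_{\tau\to i\infty}f|M(\tau).
$$
We must show that $v$ vanishes on \eqref{eqn:Cm} for all $\rho$. We claim that, for $0\leq k<p$,
\begin{equation}\label{eqn:v}
v\left(F_{k/p};\rho\right)=\begin{cases}\gamma^{-2}e\left(-\gamma\delta k^2/p^2\right)&\text{if }p\mid k\gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $k=0$ this follows from \eqref{eqn:F0}. For $k\neq0$ and $p\mid\gamma$, it follows from Lemma \ref{lem:Fx}, since every $F_x$ has constant term $-\frac1{12}$. Otherwise, set $x=\frac kp$ and write $\gamma x=\mu+\eta$ with $\mu\in\Z$ and $0<|\eta|<\frac12$. By \eqref{eqn:FxM} and \eqref{eqn:TF}, $F_x|M$ is a root of unity times $q^{\eta^2}(\cF+\frac\eta2A)(\eta\tau+\delta x)$. This tends to $0$ as $\tau\to i\infty$, because $f_0(\eta\tau+\delta x)\to\pm1$ and the expansions of $\cF$ and $A-f_0$ involve only monomials $\zeta^tq^n$ with $|t|\leq2n$. This proves \eqref{eqn:v}.

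Next, we have
$$
v\left(F_{k/p}|S_{p,r};\rho\right)=\frac1p\sum_{h\pmod p}e\left(-\frac{rh}p\right)v\left(F_{k/p};\rho+\frac hp\right).
$$
If $p^2\mid\gamma$, then every $\rho+\frac hp$ has denominator $\gamma$, and the sum vanishes by \eqref{eqn:v}. If $p\nmid\gamma$, then $\rho+\frac hp=\frac{p\alpha+h\gamma}{p\gamma}$ is in lowest terms for $p\nmid h$. Writing $\overline h$ for the inverse of $h$ modulo $p$, we get
$$
p^3\gamma^2\,v\left(F_{k/p}|S_{p,r};\rho\right)=p^2\,\mathbf 1_{k=0}+\sum_{h=1}^{p-1}e\left(-\frac{rh+\overline hk^2}p\right).
$$
For $k=0$ this is $p^2-1$. Inserting the formula into \eqref{eqn:average} and substituting $k\equiv hu$, we find
$$
p^3\gamma^2\,v\left(\cK_{m,p}|S_{p,r};\rho\right)=p+\frac1p\sum_{u\pmod p}\ \sum_{h=1}^{p-1}e\left(-\frac{h(u^2+mu+r)}p\right)=p+\chi_p\left(m^2-4r\right),
$$
since $u^2+mu+r$ has $1+\chi_p(m^2-4r)$ roots modulo $p$. So $v$ vanishes on \eqref{eqn:Cm} in both cases. Finally, if $p$ divides $\gamma$ exactly once, then some $\rho+\frac hp$ has denominator prime to $p$. This reduces us to the previous case, because translation by $\frac hp$ only multiplies \eqref{eqn:Cm} by $e(\frac{rh}p)$.
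\end{proof}

For a prime $\ell$, we have $\sigma(\ell)=\ell+1$, and $\lambda_{a,p}(\ell)$ is the number of signs $\epsilon$ with $\ell+1\equiv\epsilon a\pmod p$. So Theorem \ref{thm:conj} asserts that the $\ell$th coefficient of $C_a$ vanishes. The map $f(\tau)\mapsto f(\tau/p)$ identifies the space $S_2(\Gamma)$ of cusp forms with $S_2(\Gamma(p))$, whose dimension is the genus of $X(p)$. This genus is $0$, $0$, and $3$ for $p=3$, $5$, and $7$, respectively \cite[Section 3.9]{DS}.

\subsection{$p=3$ and $p=5$}
Here $S_2(\Gamma)=0$, so $C_a=0$ for every $a$ by Lemma \ref{lem:cusp}.

\subsection{$p=7$}
The coefficients of $q$, $q^2$, and $q^4$ in $C_0$ are
$$
H(4)-\tfrac14=\tfrac14,\qquad H(8)-\tfrac34=\tfrac14,\qquad H(16)-\tfrac74=-\tfrac14.
$$
Thus the cusp forms $C_0|S_{7,r}$ with $r=1,2,4$ are non-zero. They have disjoint supports, so they are a basis of $S_2(\Gamma)$. It follows that $C_a|S_{7,r}=0$ for $r=3,5,6$ and all $a$. It also follows that $C_{\pm1}|S_{7,1}$ is a multiple of $C_0|S_{7,1}$. This multiple is zero, because the coefficient of $q$ in $C_{\pm1}$ is $H(3)-\frac13=0$. The proof of Theorem \ref{thm:conj} is complete. \qed

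\end{document}
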